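\documentclass[english]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Qpbar}{\overline{\Q}_p}
\newcommand{\Fpbar}{\overline{\F}_p}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\PO}{\mathrm{P}\Omega}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\std}{std}
\DeclareMathOperator{\spin}{spin}

\newtheorem*{thmn}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
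\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{subsection}

\begin{document}

\title{On the realisation of simple orthogonal groups as Galois groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N\ge 7$ with $N\not\equiv 2\pmod 4$. We show that in every odd characteristic, infinitely many simple orthogonal groups of dimension $N$ and of each type are Galois groups over $\Q$. In even dimension the type is controlled by proving that certain spaces of automorphic forms have odd dimension.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The projective image of a continuous representation
$$\rhobar:G_\Q\to\SO_N(\Fpbar)$$
is a Galois group over $\Q$. One may therefore hope to solve the inverse Galois problem for the simple orthogonal groups over $\F_{p^k}$ by constructing such representations with prescribed image. Geometric constructions give many cases with $k=1$ (see \cite{MM} and \cite{Zyw}), and many in which $N$ is large compared with $p^k$ (see \cite{DR}).

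When the Lie type and the characteristic are fixed, the problem is already to realise infinitely many of the groups. This was done with automorphic forms by Wiese for $\mathrm{PSL}_2$ (\cite{Wie}), and by Khare, Larsen and Savin for $\mathrm{PSp}_{2n}$ and $G_2$, and for $\Omega_{2n+1}$ when $p\equiv 3,5\pmod 8$ (\cite{KLS1}, \cite{KLS2}). In even dimension the closest result is due to Zenteno (\cite{Zen}), who showed that at least one of
$$\PO^\pm_{2n}(p^k),\quad \mathrm{PSO}^\pm_{2n}(p^k),\quad \mathrm{PO}^\pm_{2n}(p^k),\quad \mathrm{PGO}^\pm_{2n}(p^k)$$
occurs for infinitely many $k$. This determines neither the sign nor whether the group is simple. As far as we know, the problem has remained open for each of the families $\PO_{2n}^+(p^k)$ and $\PO_{2n}^-(p^k)$ with $n\ge4$ and $p$ odd. We solve it for all even $n$, and we remove the congruence condition in odd dimension.

\begin{thmn}
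Let $p$ be an odd prime and $m$ a positive integer.
\begin{enumerate}
\item If $n\ge4$ is even, then $\PO^-_{2n}(p^k)$ is a Galois group over $\Q$ for some odd multiple $k$ of $m$. The same is true of $\PO^+_{2n}(p^k)$, provided that $4\mid n$ or $2\mid m$.
\item If $n\ge2$, then $\Omega_{2n+1}(p^k)$ is a Galois group over $\Q$ for some multiple $k$ of $m$.
\end{enumerate}
Furthermore, for each even $n\ge4$ and each $k\ge1$, the group $\PO^-_{2n}(p^k)$ is a Galois group over $\Q$ for all $p$ in a set of primes of positive density.
\end{thmn}

Together with \cite{Wie} and \cite{KLS1}, this covers in odd characteristic every family of linear, symplectic or orthogonal groups whose Weyl group contains $-1$. The last assertion is an orthogonal analogue of results of \cite{DW} and \cite{ADSW}. All the fields we construct are ramified at no more than three finite primes.

Some comments on the hypotheses are in order. If $n$ is odd, a definite quadratic space of dimension $2n$ has nontrivial signed discriminant, and the associated Galois representations do not take values in $\SO_{2n}$; we prove nothing in this case. We need $p\neq2$ because our auxiliary prime has to be inert in $\Q(\sqrt2)$, and split in every quadratic field ramified only at $p$. For a given $p$ we do not control $k$ exactly. Finally, we use the endoscopic classification of \cite{Art}. The results which were assumed in that book are supplied by the preprints \cite{AGIKMS} and \cite{HD}.

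To make the image large we follow \cite{KLS1} and \cite{KLS2}, which build on the good dihedral primes of \cite{KW}. We prescribe a tame supercuspidal type at an auxiliary prime $\ell$, and apply a theorem of Larsen and Pink. However, a local condition only bounds the field of definition $\F_q$ of $\rhobar$ from below, and a quadratic form of minus type becomes split over a quadratic extension. So we need to know the exact power of $2$ dividing $[\F_q:\F_p]$. We obtain this by counting. For a suitable type only central elements contribute to the dimension of the space of forms, much as in \cite{Gro11}, and the theorem of von Staudt and Clausen then shows that this dimension is \emph{odd}. A suitable power of Frobenius permutes the eigenforms, and so has an orbit of odd length. This one fact determines the sign, and also shows that the projective image is simple.

There is a further difficulty for the minus type. The relevant power of Frobenius moves the type by the outer automorphism of $\SO_{2n}$, so we have to count in a weight which is fixed by this automorphism. Forms of such a weight do not transfer to regular algebraic representations of $\GL_{2n}$. We therefore count in trivial weight, and pass to a regular weight by a congruence modulo $p$ only afterwards.

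Section \ref{defs} introduces the groups, types and automorphic forms that we use, and section \ref{parity} contains the dimension count. In section \ref{galois} we construct the Galois representations and determine their images. The auxiliary primes are chosen in section \ref{global}, where we deduce the theorem. The odd-dimensional case, which needs a second auxiliary prime but no counting, is treated at the end of that section.

\section{Definitions}\label{defs}
\subsection{}\label{groups}
We regard $\Qbar$ as a subfield of $\C$. When an odd prime $p$ is under discussion we choose an isomorphism $\C\cong\Qpbar$, which allows us to reduce $p$-integral algebraic numbers into $\Fpbar$. If $V_0$ is a quadratic space of dimension at least $5$ over a finite field of odd characteristic, then $\Omega(V_0)$ denotes the kernel of the spinor norm on $\SO(V_0)$. It is perfect and has index $2$, and its projective image $\PO(V_0)$ is simple.

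Except in sections \ref{generic} and \ref{odd}, or where we say otherwise, $n\ge4$ is an even integer. Put
$$\Lambda=E_8^{n/4}\ \text{ if }4\mid n,\qquad \Lambda=E_8^{(n-2)/4}\perp D_4\ \text{ if }4\nmid n,$$
with the quadratic form $(x,x)/2$. This is a maximal lattice in $V=\Lambda\otimes\Q$, and $V$ is a sum of $n/2$ copies of the norm form of the Hamilton quaternions. The group $H=\SO(V)$ is compact at infinity and split at every odd prime. It is split at $2$ if $4\mid n$.

Let $K_v$ be the group of elements of $\SO(\Lambda\otimes\Z_v)$ whose spinor norm has even valuation, and put $K=\prod_vK_v$. Then $K_v$ is the whole of $\SO(\Lambda\otimes\Z_v)$, and is hyperspecial, unless $v=2$ and $4\nmid n$. In that case it is a parahoric subgroup of index $2$. Write
$$H(\A_f)=\coprod_iH(\Q)h_iK,\qquad\Delta_i=H(\Q)\cap h_iKh_i^{-1}.$$
The groups $\Delta_i$ are finite and contain $-1$. The mass formula for maximal lattices (see \cite{GHY}) gives
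\begin{equation}\label{mass}
\sum_i\frac1{|\Delta_i|}=2^{1-n}\lambda\prod_e|\zeta(1-e)|.
\end{equation}
Here $e$ runs over the $n$ even integers $2,4,\dots,2n-2,n$, and $\lambda$ is the odd integer which is $1$ if $4\mid n$ and $(2^{n-1}-1)(2^n-1)/3$ otherwise.

We will also use the Hecke operators of the adjoint group $G$ of $H$, which is the group of proper similitudes of $V$ modulo scalars. Over a field $L$, the multiplier $\nu:G(L)\to L^\times/L^{\times2}$ has kernel the image of $H(L)$. Let $K'_v\subset G(\Q_v)$ be the parahoric subgroup corresponding to $K_v$, and put $K'=\prod_vK_v'$. The inverse image of $K'_v$ in $H(\Q_v)$ is $K_v$, because $\pi_1(H)\to\pi_1(G)$ is injective. The group $\nu(K_v')$ consists of the classes of units. (To obtain a unit $u$, use $\mathrm{diag}(u,1)$ on each hyperbolic plane of $\Lambda\otimes\Z_v$, and multiplication by a quaternion of norm $u$ on the anisotropic part, if there is one.)

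\begin{lemma}\label{cosets}
The $h_i$ are representatives for $G(\Q)\backslash G(\A_f)/K'$, and $G(\Q)\cap h_iK'h_i^{-1}=\Delta_i/\{\pm1\}$.
\end{lemma}
\begin{proof}
The multipliers of $G(\Q)$ are positive, and multiplication by quaternions shows that every positive rational occurs. Since $\A_f^\times=\Q_{>0}\widehat\Z^\times$, each double coset meets the image of $H(\A_f)$.

Suppose that $\gamma h_i\kappa=h_j$ in $G(\A_f)$, with $\gamma\in G(\Q)$ and $\kappa\in K'$. Then $\nu(\gamma)$ is positive and has even valuation everywhere, so it is a square. Thus $\gamma$ lifts to $H(\Q)$, and therefore $\kappa$ lifts to $K$. As $K$ contains the kernel of $H(\A_f)\to G(\A_f)$, both assertions follow.
\end{proof}

\subsection{Generic elements}\label{generic}
In this subsection $N\ge5$, and $n=\lfloor N/2\rfloor$. We use the following form of Theorem 0.5 of \cite{LP}.

\begin{thm}[Larsen--Pink]\label{LP}
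Let $\mathcal G$ be the split adjoint group over $\Z$ with the root system of $\SO_N$. There is a representation $\mathcal R$ of $\mathcal G$ with the following property. If $\Gamma\subset\mathcal G(\Fpbar)$ is finite, and every $\Gamma$-stable subspace of $\mathcal R\otimes\Fpbar$ is $\mathcal G$-stable, then there is a Frobenius map $F$ of $\mathcal G_{\Fpbar}$ such that $[\mathcal G^F,\mathcal G^F]\subset\Gamma\subset\mathcal G^F$.
\end{thm}

For $p$ odd these root systems have no exceptional isogenies, so $F$ is the Frobenius of a rational structure over a finite field.

Let $D\cong\mathbb G_m^n$ be the diagonal torus of $\SO_N$ over $\Fpbar$, with coordinate characters $e_1,\dots,e_n$. We call $t\in D$ \emph{generic} if distinct weights of $\mathcal R\oplus\std$ take distinct values on $t$. In this case any $t$-stable subspace of $\mathcal R\otimes\Fpbar$ is $D$-stable. So \emph{Theorem \ref{LP} applies to the projective image of a finite group $\Gamma\subset\SO_N(\Fpbar)$ whenever $\Gamma$ contains a generic element of $D$, and $\Gamma$ and $D$ together generate a Zariski dense subgroup.}

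\begin{lemma}\label{genericlemma}
There is a constant $C>N+1$, depending only on $N$, with the following property. Let $I$ be a set of positive integers, and put $s=\sum_{d\in I}\varphi(d)$. Let $r_d>C$, $d\in I$, be distinct primes with product $R$. Let $\eta\in(\Z/R)^\times$ have order $d$ modulo $r_d$ for each $d$, and let $\xi\in\Fpbar^\times$ have order $R$.
\begin{enumerate}
\item If $s=n$, then $(\xi,\xi^\eta,\dots,\xi^{\eta^{n-1}})$ is generic.
\item If $s=n-1$, and $\xi_0$ has prime order $r_0>C$ with $r_0\nmid R$, then $(\xi_0,\xi,\xi^\eta,\dots,\xi^{\eta^{n-2}})$ is generic.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $B$ bound the absolute values of the coordinates of all differences of weights of $\mathcal R\oplus\std$. Consider the polynomials $f\in\Z[X]$ of degree less than $n$ with coefficients bounded by $B$, and the cyclotomic polynomials $\Phi_d$ of degree at most $n$. Take $C$ larger than $B$, than $N+1$, and than the absolute values of the finitely many resultants $\operatorname{Res}(f,\Phi_d)$.

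Suppose that such an $f$ has degree less than $s$, and that $f(\eta)\equiv0\pmod R$. Then $r_d$ divides $\operatorname{Res}(f,\Phi_d)$ for each $d\in I$, so these resultants vanish. Thus $\prod_{d\in I}\Phi_d$ divides $f$, and $f=0$. This proves (1). For (2), note in addition that $\xi_0^b\xi^{f(\eta)}=1$ implies $r_0\mid b$, so that $b=0$ if $|b|\le B$.
\end{proof}

\subsection{Types and automorphic forms}
We return to the setting of section \ref{groups}, with $N=2n$.

\begin{defn}\label{datum}
A \emph{datum} consists of distinct primes $r_0>C$ and $r_d>C$, one for each positive divisor $d$ of $n-1$; an element $\eta\in(\Z/R)^\times$, where $R=\prod_{d\mid n-1}r_d$, which has order $d$ modulo $r_d$ for each $d$; and a prime $\ell$ such that
\begin{enumerate}
\item $\ell\equiv5\pmod8$;
\item $\ell\equiv1$ modulo each odd prime which is at most $2n+1$;
\item $\ell\equiv-1\pmod{r_0}$ and $\ell\equiv-\eta\pmod R$.
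\end{enumerate}
\end{defn}

We fix a datum until section \ref{global}. Since $n-1$ is odd, $\ell$ generates the subgroup $\pm\langle\eta\rangle$ of $(\Z/R)^\times$, which has order $2n-2$, and $\ell^{n-1}\equiv-1\pmod{r_0R}$.

The split quadratic space $\Lambda/\ell\Lambda$ is the orthogonal sum of an anisotropic plane $V_1=\F_{\ell^2}$ and a non-split space $V_2=\F_{\ell^{2n-2}}$. Multiplication by elements of norm one gives a Coxeter torus $T$ of $H_{\F_\ell}$, with
$$T(\F_\ell)\cong\Z/(\ell+1)\times\Z/(\ell^{n-1}+1).$$
It is anisotropic, and its rational Weyl group is cyclic of order $2n-2$, generated by the $\ell$-th power map.

Let $\chi=(\chi_0,\chi_1)$ be a $\Qbar$-valued character of $T(\F_\ell)$, with $\chi_0$ of order $r_0$ and $\chi_1$ of order $R$. It is in general position, and it comes from a unique character of odd order of the corresponding torus of $G(\F_\ell)$. Let $\tau_\chi$ be the associated Deligne--Lusztig representation of $G(\F_\ell)$ over $\Qbar$. By \cite{DL} it has the following properties.
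\begin{itemize}
\item It is irreducible and cuspidal. So is its pullback to $H(\F_\ell)$, which is $R_T(\chi)$.
\item Its dimension is $\prod_e(\ell^e-1)/|T(\F_\ell)|$.
\item Its character vanishes on those semisimple elements of $H(\F_\ell)$ which are not conjugate into $T(\F_\ell)$.
\item We have $\tau_{\chi^\ell}\cong\tau_\chi$. If $\sigma\in G_\Q$ acts on $\mu_{r_0R}$ by the $a$-th power, then $\sigma(\tau_\chi)\cong\tau_{\chi^a}$.
\end{itemize}

Let $S(\chi)$ be the space of functions $f:G(\Q)\backslash G(\A_f)\to\tau_\chi$ such that
$$f(g\kappa)=\tau_\chi(\kappa_\ell)^{-1}f(g)\text{ for all }\kappa\in K'.$$
The spherical Hecke algebras at the primes $v\nmid2\ell$ act on $S(\chi)$, and there is a basis of simultaneous eigenvectors. An eigenvector has Satake parameters $c_v\in\Spin_{2n}(\C)$, and we put
$$P_v(X)=\det(X-\std(c_v)),\qquad b_v=v^{n(n-1)/4}\tr\spin(c_v),$$
where $\spin$ is the sum of the two half-spin representations. The number $b_v$ and the coefficients of $P_v$ are eigenvalues of Hecke operators with coefficients in $\Z[1/v]$ (see \cite{Gro98}). In particular they are integral over $\Z[1/v]$, and as $v$ varies they generate a number field. Comparing the weights of $\std$ and $\spin$ gives
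\begin{equation}\label{square}
P_v(-1)=v^{-n(n-1)/2}b_v^2.
\end{equation}

\begin{defn}
We let $\E(\chi)$ be the multiset of the systems $x=(P_v,b_v)_{v\nmid2\ell}$ attached to the members of an eigenbasis of $S(\chi)$.
\end{defn}

\section{Counting eigenforms}\label{parity}
\subsection{}
We first compute the cardinality of $\E(\chi)$ modulo $2$.

\begin{prop}\label{odddim}
The dimension of $S(\chi)$ is odd.
\end{prop}
\begin{proof}
By Lemma \ref{cosets} we have $S(\chi)\cong\oplus_i\tau_\chi^{\Delta_i}$, where $\gamma\in\Delta_i$ acts through the reduction $\overline\gamma\in H(\F_\ell)$ of $h_i^{-1}\gamma h_i$. We claim that $\tr\tau_\chi(\overline\gamma)=0$ unless $\gamma=\pm1$.

As $\Delta_i$ is a finite subgroup of $\GL_{2n}(\Q)$, the primes dividing its order are at most $2n+1$, and so are less than $\ell$. Thus $\gamma\mapsto\overline\gamma$ is injective, and $\overline\gamma$ is semisimple. Suppose that $\gamma\ne\pm1$, and that $\overline\gamma$ is conjugate into $T(\F_\ell)$. By conditions (1) and (2) of Definition \ref{datum}, both $\ell+1$ and $\ell^{n-1}+1$ are congruent to $2$ modulo $4$, and modulo each odd prime up to $2n+1$. So $\gamma$ is an involution. After replacing it by $-\gamma$ if necessary, $\overline\gamma$ is conjugate to the element which is $-1$ on $V_1$ and $1$ on $V_2$.

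The $(-1)$-eigenspace of $\gamma$ is therefore a rational plane $\langle a,b\rangle$, which over $\Q_\ell$ contains a unimodular lattice with anisotropic reduction. In particular it is anisotropic over $\Q_\ell$. On the other hand $ab$ is the spinor norm of $\gamma$. It is positive, and has even valuation at every prime by the definition of $K$, so it is a square. Since $\ell\equiv1\pmod4$, the plane is isotropic over $\Q_\ell$. This contradiction proves the claim.

The element $-1$ acts trivially on $\tau_\chi$, so the claim and (\ref{mass}) give
$$\dim S(\chi)=2\dim\tau_\chi\sum_i\frac1{|\Delta_i|}=\frac{4\lambda}{(\ell+1)(\ell^{n-1}+1)}\prod_e\frac{(\ell^e-1)|\zeta(1-e)|}2.$$
The first factor is a $2$-adic unit. Each $e$ is even, so the theorem of von Staudt and Clausen shows that $\zeta(1-e)=-B_e/e$ has $2$-adic valuation $-1-v_2(e)$. Since $\ell\equiv5\pmod8$, we have $v_2(\ell^e-1)=2+v_2(e)$. Hence each of the remaining factors is a $2$-adic unit as well.
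\end{proof}

\begin{prop}\label{fixed}
Suppose that $\sigma\in G_\Q$ acts on $\mu_{r_0R}$ by the $a$-th power, where $a\equiv\pm1\pmod{r_0}$ and $a\in\pm\langle\eta\rangle$ modulo $R$, the signs being independent. Then some $x\in\E(\chi)$ is fixed by $\sigma^j$ for some odd $j\ge1$.
\end{prop}
\begin{proof}
The Hecke operators which define $P_v$ and $b_v$ are rational, so $\sigma\E(\chi)=\E(\chi^a)$. We also have $\E(\chi^\ell)=\E(\chi)$. By the hypothesis on $a$, it follows that $\sigma\E(\chi)$ is either $\E(\chi_0,\chi_1)$ or $\E(\chi_0^{-1},\chi_1)$.

These two multisets are equal. To see this, let $\epsilon$ be the reflection in a root of $\Lambda$. Conjugation by $\epsilon$ preserves $G(\Q)$ and $K'$. On $G(\F_\ell)$ it differs by an inner automorphism from conjugation by the reflection in a nonzero vector of $V_1$. The latter inverts the first factor of $T(\F_\ell)$ and fixes the second. We thus obtain an isomorphism $S(\chi_0,\chi_1)\cong S(\chi_0^{-1},\chi_1)$. It changes the Satake parameters by the automorphism of $\Spin_{2n}$ which preserves $\std$ and exchanges the half-spin representations, so it does not change $P_v$ or $b_v$.

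Hence $\sigma$ preserves $\E(\chi)$. This multiset has odd cardinality by Proposition \ref{odddim}, so it contains an orbit of odd length.
\end{proof}

\section{Galois representations}\label{galois}
\subsection{Construction}
The following statement combines known results. We include the symplectic case for use in section \ref{odd}.

\begin{thm}\label{arthur}
Let $\Pi$ be a discrete automorphic representation either of $H(\A)$, in which case put $N=2n$, or of $\Sp_{2n}(\A)$ for some $n\ge2$, in which case put $N=2n+1$. Suppose that in the standard representation of the dual group, the eigenvalues of the infinitesimal character of $\Pi_\infty$ are $N$ integers, any two of which differ by at least $2$. Then there is a continuous, semisimple, self-dual representation $\rho:G_\Q\to\SL_N(\Qpbar)$ such that for each prime $v\ne p$, the Frobenius-semisimple Weil--Deligne representation of $\rho$ at $v$ is the Langlands parameter of $\Pi_v$, composed with the standard representation.
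\end{thm}
\begin{proof}
The representation $\Pi$ has a global parameter $\boxplus_i\pi_i[d_i]$ with the same infinitesimal character, where the $\pi_i$ are self-dual cuspidal representations of general linear groups. If every $d_i$ is $1$, then each $\Pi_v$ lies in the packet of $\boxplus_i\pi_{i,v}$. This is proved in \cite{Art} for $\Sp_{2n}$, and in \cite{Tai} for $H$ when $4\mid n$. When $4\nmid n$ it is proved in \cite{CZ2} for $\mathrm O(V)$, and follows for $H$ by restriction; see also \cite{Shi24} for the infinitesimal character.

Our hypothesis forces $d_i=1$ for all $i$, and shows that $\pi_i$ or $\pi_i|\det|^{1/2}$ is regular algebraic. By Theorem 2.1.1 of \cite{BLGGT}, each $\pi_i$ is tempered at the finite places, and has a Galois representation which is compatible with the local Langlands correspondence at all $v\neq p$. We take $\rho$ to be the sum of these. It is self-dual, with trivial determinant, by the Chebotarev density theorem.
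\end{proof}

\begin{lemma}\label{orthogonal}
In the situation of Theorem \ref{arthur}, suppose that $p$ is odd, and that for some $v\ne p$ the parameter of $\Pi_v$ is a sum of pairwise non-isomorphic irreducible orthogonal representations of the Weil group. Then $\rho$ has a reduction $\rhobar:G_\Q\to\SO_N(\Fpbar)$.
\end{lemma}
\begin{proof}
The representation $\rho$ preserves a nondegenerate bilinear form. The hypothesis implies that every bilinear form preserved by the Weil group at $v$ is symmetric. So $\rho$ takes values in a special orthogonal group over a finite extension of $\Q_p$, with uniformiser $\varpi$ say. A stable lattice $L$ which is maximal subject to $L\subset L^\vee$ satisfies $\varpi L^\vee\subset L$. After adjoining $\sqrt\varpi$, the lattice $L+\sqrt\varpi L^\vee$ is stable and self-dual, and we reduce it.
\end{proof}

We need two facts about local parameters.
\begin{enumerate}
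\item[(L1)] An irreducible representation of $H(\Q_\ell)$ whose restriction to $K_\ell$ contains $\tau_\chi$ is the depth zero supercuspidal representation compactly induced from $\tau_\chi$. Its parameter is the sum of two irreducible tame orthogonal representations of the Weil group, of dimensions $2$ and $2n-2$. A generator of tame inertia acts on them with eigenvalues $\xi_0^{\pm1}$ and $\xi^{\ell^i}$ respectively, where $\xi_0$ has order $r_0$ and $\xi$ has order $R$.
\item[(L2)] If an irreducible representation of $H(\Q_2)$ has a nonzero $K_2$-fixed vector, then its parameter is trivial on inertia.
\end{enumerate}
The description of the parameter in (L1) is a special case of the computation of Jordan sets in \cite{LS}, which determine Arthur's parameters by \cite{Moe}.

If $4\mid n$, then (L2) is the unramified correspondence. Otherwise the representation has an Iwahori-fixed vector. It is then a constituent of a representation induced from a character of the minimal Levi subgroup $\GL_1^{n-2}\times\SO(V_{\mathrm{an}})$ which is trivial on its parahoric subgroup. The parameter of the character of $\SO(V_{\mathrm{an}})$ is an unramified twist of $S_1\oplus S_3$, where $S_d$ is the $d$-dimensional irreducible representation of the Deligne $\SL_2$. So (L2) follows from the compatibility of the restriction of parameters to inertia with parabolic induction (see \cite{Moe} and \cite{CZ1}).

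\begin{prop}\label{existence}
Let $x=(P_v,b_v)\in\E(\chi)$, and let $p\nmid2\ell r_0R$. Then there is a continuous representation $\rhobar_x:G_\Q\to\SO_{2n}(\Fpbar)$ such that
\begin{enumerate}
\item if $v\nmid2p\ell$, then $\rhobar_x$ is unramified at $v$, and the characteristic polynomial of $\rhobar_x(\Frob_v)$ is the reduction of $P_v$;
\item the image of inertia at $2$ is a $p$-group;
\item the image of an inertia group at $\ell$ is generated by
$$t=(\xi_0,\xi,\xi^\eta,\dots,\xi^{\eta^{n-2}})\in D,$$
where $\xi_0$ has order $r_0$ and $\xi$ has order $R$.
\end{enumerate}
\end{prop}
\begin{proof}
We change the weight as in \cite{AS}. Let $W$ be the algebraic representation of $H$ of highest weight $(n,n-1,\dots,1)$. Its infinitesimal character has eigenvalues $\pm1,\pm3,\dots,\pm(2n-1)$. Choose stable lattices $\tau^\circ\subset\tau_\chi$ and $W^\circ\subset W$, for $K_\ell$ and $K_p$ respectively, over the ring of integers $\bigO$ of a sufficiently large $p$-adic field with uniformiser $\varpi$. Let $U\subset K$ be obtained by replacing $K_p$ with a torsion-free open subgroup which acts trivially on $W^\circ/\varpi$.

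For a $U_\ell\times U_p$-module $M$, let $S(U,M)$ be the module of functions $f:H(\Q)\backslash H(\A_f)\to M$ with $f(hu)=u^{-1}f(h)$ for all $u\in U$. The groups $H(\Q)\cap hUh^{-1}$ are trivial, so this is an exact functor of $M$. We therefore have an isomorphism
$$S(U,\tau^\circ\otimes W^\circ)/\varpi\cong\bigl(S(U,\tau^\circ)/\varpi\bigr)^{\oplus\dim W}$$
of modules for the Hecke algebra of $H$ away from $2p\ell$.

By Lemma \ref{cosets}, an eigenform giving rise to $x$ has nonzero pullback to $H$. This pullback is an eigenform, whose Satake parameters are the images of the $c_v$ in $\SO_{2n}(\C)$. The reduction of its system of eigenvalues occurs on the right hand side, and hence on the left. By Lemme 6.11 of \cite{DS}, it lifts to a system of eigenvalues on $S(U,\tau^\circ\otimes W^\circ)\otimes\Qpbar$.

We obtain an automorphic representation $\Pi$ of $H(\A)$ to which Theorem \ref{arthur} applies. It is unramified outside $2p\ell$, with Satake polynomials congruent to the $P_v$. It has a $K_2$-fixed vector, and $\Pi_\ell$ contains $\tau_\chi^\vee\cong\tau_\chi$. By (L1) we may apply Lemma \ref{orthogonal} at $\ell$, and we let $\rhobar_x$ be the resulting reduction. Then (1) is clear. By (L2) inertia at $2$ acts unipotently, which gives (2). Finally, (3) holds by (L1) after conjugating in $\mathrm O_{2n}(\Fpbar)$, because $\ell$ generates $\pm\langle\eta\rangle$ modulo $R$.
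\end{proof}

\subsection{The image}
Let $M_p$ be the compositum of all Galois extensions of $\Q$ of degree at most $n!$ which are unramified at the finite primes not dividing $2p$, and at most tamely ramified at $2$. This is a number field by the theorem of Hermite and Minkowski. It contains the quadratic field $\Q(\sqrt{p^*})$ of conductor $p$.

\begin{prop}\label{image}
In the situation of Proposition \ref{existence}, let $\Gamma=\rhobar_x(G_\Q)$, and let $\F_q$ be the field generated by the coefficients of the characteristic polynomials of the elements of $\Gamma$. Suppose that $\F_q\subset\F_Q$, where $Q\equiv-1\pmod{r_0}$, and that one of the following holds.
\begin{enumerate}
\item[$(-)$] $Q\in\langle\eta\rangle$ modulo $R$, and $\ell$ splits in $\Q(\sqrt{p^*})$.
\item[$(+)$] $-Q\in\langle\eta\rangle$ modulo $R$, and $\ell$ splits completely in $M_p$.
\end{enumerate}
Then $q\equiv-1\pmod{r_0}$, the degree $[\F_Q:\F_q]$ is odd, and up to conjugacy
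$$\Omega^\pm_{2n}(q)\subset\Gamma\subset\SO^\pm_{2n}(q),$$
with the sign of the hypothesis.
\end{prop}
\begin{proof}
Let $f\in\Gamma$ be the image of a Frobenius element at $\ell$, so that $ftf^{-1}=t^\ell$. The eigenvalues of $t$ are distinct, so $f$ normalises $D$. Its image $w$ in the Weyl group sends $e_1$ to $-e_1$, and $-w$ permutes $e_2,\dots,e_n$ cyclically. In particular $w^{n-1}=-1$, and $w$ is transitive on $\{\pm e_2,\dots,\pm e_n\}$.

The images of inertia at $2$ and at $\ell$ have odd order. So a quadratic character of $\Gamma$ can only cut out $\Q(\sqrt{p^*})$, in which $\ell$ splits. Thus
\begin{equation}\label{nochar}
\text{every homomorphism }\Gamma\to\{\pm1\}\text{ is trivial on }f.
\end{equation}

Let $J$ be the Zariski closure of the group generated by $\Gamma$ and $D$. We claim that $J=\SO_{2n}$. Let $\Psi$ be the set of roots whose root subgroups lie in $J$. The identity component $J^\circ$ is generated by $D$ and these subgroups (Proposition 13.20 of \cite{Bor}). The set $\Psi$ is stable under $w$, and hence under $-1$. It contains every root which is a sum of two of its elements. The roots involving $e_1$ form two $w$-orbits, namely
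$$\{\pm(e_1-e_j):j\ge2\}\quad\text{and}\quad\{\pm(e_1+e_j):j\ge2\}.$$
If $\Psi$ contains both, then it contains every root, and the claim holds. We now exclude the other possibilities.

Suppose that $\Psi$ contains exactly one of these orbits. Replacing $e_1$ by $-e_1$ if necessary, we may assume that it is the first. Then $\Psi$ contains all the $e_i-e_j$. It contains no other root, since $(e_1-e_i)+(e_i+e_j)=e_1+e_j$. So $J^\circ$ has exactly two proper nonzero stable subspaces, with weights $\{e_i\}$ and $\{-e_i\}$. These are permuted by $\Gamma$ and exchanged by $f$, contradicting (\ref{nochar}).

Suppose that $\Psi$ contains neither orbit, and is not empty. By the transitivity of $w$, the only $J^\circ$-stable lines are those of weights $\pm e_1$. Again they are permuted by $\Gamma$ and exchanged by $f$, contradicting (\ref{nochar}).

Suppose finally that $\Psi$ is empty. Then $\Gamma$ normalises $D$, and permutes the $n$ planes of weights $\pm e_i$. In case $(+)$, the field cut out by this permutation action is contained in $M_p$. So $f$ acts trivially, whereas we know that it acts as an $(n-1)$-cycle.

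In case $(-)$, (\ref{nochar}) shows that some $g\in\Gamma$ moves the first plane. Write $t=t't''$, where $t'$ and $t''$ are the powers of $t$ of orders $r_0$ and $R$. Then $gt'g^{-1}t''\in\Gamma$ has exactly two eigenvalues of order divisible by $r_0$. They are inverse to each other, and have order $r_0R$. The characteristic polynomial is defined over $\F_Q$, so $Q\equiv\pm1\pmod{r_0R}$. This is impossible, because $Q\equiv-1\pmod{r_0}$, while $Q$ has odd order modulo $R$. The claim is proved.

By Lemma \ref{genericlemma} the element $t$ is generic, so Theorem \ref{LP} applies to the projective image of $\Gamma$. Let $F$ be the Frobenius map that it provides. The associated automorphism of the Dynkin diagram fixes the node of the standard representation. This is automatic if $n>4$. If $n=4$, it holds because the connected centraliser of $t'=(\xi_0,1,1,1)$ is an $F$-stable Levi subgroup of type $A_3$, and the three standard Levi subgroups of this type are pairwise non-conjugate.

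Hence $F$ lifts to $\SO_{2n}$, where it is the Frobenius attached to a quadratic space $V_0$ over some field $\F_{q_1}$. We have $\Omega(V_0)\subset\pm\Gamma$, and so $\Omega(V_0)\subset\Gamma$, as $\Omega(V_0)$ is perfect. There is also a character $\delta:\Gamma\to\{\pm1\}$ with $F(\gamma)=\delta(\gamma)\gamma$ for all $\gamma\in\Gamma$.

The group $\Omega(V_0)$ contains a copy of $\SL_2(\F_{q_1})$ acting on two hyperbolic planes, in which $g$ has trace $2\tr g+2n-4$. So $\F_{q_1}\subset\F_q$. Since $F^2$ fixes $\Gamma$, we also have $\F_q\subset\F_{q_1^2}$. Now $t'$ has odd order, so it is fixed by $F$, and its eigenvalues show that $q_1\equiv\pm1\pmod{r_0}$. As $Q\equiv-1\pmod{r_0}$, it follows that $q_1\equiv-1\pmod{r_0}$ and that $[\F_Q:\F_{q_1}]$ is odd. Therefore $\F_q\subset\F_{q_1^2}\cap\F_Q=\F_{q_1}$, and $q=q_1$.

We deduce that $\tr\gamma=(\tr\gamma)^q=\delta(\gamma)\tr\gamma$ for all $\gamma\in\Gamma$. If $\delta(\gamma)=-1$, then the trace would vanish on $\gamma\Omega(V_0)$. This cannot happen, because $\Omega(V_0)$ is absolutely irreducible and so spans the matrix algebra. Thus $\Gamma\subset\SO(V_0)$.

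It remains to find the type of $V_0$, and we may do this over the odd degree extension $\F_Q$. The eigenlines of $t$ for $\xi_0,\xi,\xi^\eta,\dots,\xi^{\eta^{n-2}}$ span a maximal isotropic subspace $Y$. The $Q$-th power Frobenius takes $Y$ to the subspace $Y'$ spanned by the eigenlines for the $Q$-th powers of these eigenvalues. In case $(-)$ the intersection $Y\cap Y'$ has codimension $1$ in $Y$. So Frobenius exchanges the two families of maximal isotropic subspaces, and $V_0$ is of minus type. In case $(+)$ the codimension is $n$, which is even, and $V_0$ is of plus type.
\end{proof}

\begin{prop}\label{simple}
Keep the hypotheses of Proposition \ref{image}. In case $(-)$, the projective image of $\Gamma$ is $\PO^-_{2n}(q)$. In case $(+)$ it is $\PO_{2n}^+(q)$, provided that the reductions of the $b_v$ for $v\nmid2p\ell$ lie in $\F_Q$, and that either $4\mid n$ or $\F_{p^2}\subset\F_Q$.
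\end{prop}
\begin{proof}
As $n$ is even, a space of minus type has non-square determinant. So $-1$ has nontrivial spinor norm, and $\SO^-_{2n}(q)=\Omega^-_{2n}(q)\times\{\pm1\}$. This proves the first statement.

In case $(+)$, the extra hypotheses, (\ref{square}) and the Chebotarev density theorem show that $\det(1+\gamma)$ is a square in $\F_Q$ for every $\gamma\in\Gamma$. It is then a square in $\F_q$, since $[\F_Q:\F_q]$ is odd. As $q>3$, there is a non-square $a\ne-1$ in $\F_q$. The element $\gamma=(a,1,\dots,1)$ of a split torus of $\SO^+_{2n}(q)$ has
$$\det(1+\gamma)=4^{n-1}(1+a)^2/a,$$
which is not a square. So $\Gamma\ne\SO^+_{2n}(q)$, and $\Gamma=\Omega^+_{2n}(q)$.
\end{proof}

\section{Global results}\label{global}
\subsection{Even dimension}
We now choose the datum, first for a given characteristic and then for a given exponent.

\begin{thm}
Let $n\ge4$ be even, let $p$ be an odd prime, and let $m\ge1$. Fix a sign, and if it is $+$, assume that $4\mid n$ or $2\mid m$. Then $\PO^\pm_{2n}(p^k)$ is a Galois group over $\Q$ for some odd multiple $k$ of $m$.
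\end{thm}
\begin{proof}
Replacing $m$ by an odd multiple, we may assume that $m>C$. By Zsigmondy's theorem, every integer $u>6$ is the order of $p$ modulo some prime, and that prime exceeds $u$. Choose $r_0$ such that $p$ has order $2m$ modulo $r_0$. For each $d\mid n-1$, choose $r_d$ such that the order of $p$ modulo $r_d$ is $3md$ if the sign is $-$, and $6md$ if it is $+$. These primes are distinct and greater than $C$.

Put $\eta=p^{3m}$ if the sign is $-$, and $\eta=-p^{3m}$ if it is $+$. Since $d$ is odd, $\eta$ has order $d$ modulo $r_d$ in both cases.

Let $M$ be the compositum of $M_p$ and the fields $\Q(\mu_u)$, for $u\le2n+1$ an odd prime. It is at most tamely ramified at $2$, and unramified at the primes dividing $r_0R$, so $M\cap\Q(\mu_{8r_0R})=\Q$. By the Chebotarev density theorem there is a prime $\ell$ which splits completely in $M$ and satisfies conditions (1) and (3) of Definition \ref{datum}. It also satisfies (2), so we have a datum.

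Let $\phi\in G_\Q$ be an arithmetic Frobenius element at the place above $p$ given by $\C\cong\Qpbar$. We have $p^{3m}\equiv-1\pmod{r_0}$, so Proposition \ref{fixed} applies to $\sigma=\phi^{3m}$. It gives an $x\in\E(\chi)$ fixed by $\phi^{3mj}$, with $j$ odd. Put $Q=p^{3mj}$. For $v\nmid2p\ell$, the reductions of $b_v$ and of the coefficients of $P_v$ lie in $\F_Q$. Moreover $Q\equiv-1\pmod{r_0}$, and modulo $R$ we have $Q=\eta^j$ if the sign is $-$, and $-Q=\eta^j$ if it is $+$.

By Propositions \ref{image} and \ref{simple}, the projective image of $\rhobar_x$ is $\PO^\pm_{2n}(p^k)$, where $p^k\equiv-1\pmod{r_0}$. Since $p$ has order $2m$ modulo $r_0$, the exponent $k$ is an odd multiple of $m$.
\end{proof}

\begin{thm}
Let $n\ge4$ be even, and let $k\ge1$. Then $\PO^-_{2n}(p^k)$ is a Galois group over $\Q$ for all $p$ in a set of primes of positive density.
\end{thm}
\begin{proof}
By Dirichlet's theorem there is a datum with $r_0\equiv1\pmod{2k}$. Choose $\sigma\in G_\Q$ which acts on $\mu_{r_0}$ with order $2k$, and which fixes $\mu_R$ and $\sqrt\ell$. Applying Proposition \ref{fixed} to $\sigma^k$, we find an $x\in\E(\chi)$ fixed by $\sigma^{kj}$, with $j$ odd.

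Let $E$ be the number field generated by the coefficients of the $P_v$. Let $c$ be the least positive integer such that $\sigma^c$ fixes $E$ pointwise, so that $c\mid kj$. Let $M$ be a finite Galois extension of $\Q$ containing $E$, $\mu_{r_0R}$ and $\sqrt\ell$.

Finitely many of the coefficients suffice to generate $E$. So for all sufficiently large $p$, and for any choice of place above $p$, the field $\F_q$ attached to $\rhobar_x$ in Proposition \ref{image} is the residue field of $E$ at that place. If the Frobenius element of the place in $\operatorname{Gal}(M/\Q)$ is $\sigma^i$, where $i\mid c$, then this residue field has degree $c/i$ over $\F_p$.

First take a large prime $p$ and a place with Frobenius $\sigma$. The characteristic polynomial of $t'$ is defined over $\F_{p^c}$, so $p^c\equiv\pm1\pmod{r_0}$. This shows that $k\mid c$. The quotient $c/k$ divides $j$, and is therefore odd.

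Now take any large $p$ which has a place with Frobenius $\sigma^{c/k}$. Such primes have positive density. For them we have $q=p^k$, with $q\equiv-1\pmod{r_0}$ and $q\equiv1\pmod R$. Also $p$ splits in $\Q(\sqrt\ell)$, so $\ell$ splits in $\Q(\sqrt{p^*})$ by quadratic reciprocity. Thus hypothesis $(-)$ of Proposition \ref{image} holds with $Q=q$, and the result follows from Proposition \ref{simple}.
\end{proof}

\subsection{Odd dimension}\label{odd}
Here there is no sign to determine, and the only issue is the spinor norm. In \cite{KLS2} it is controlled by a wildly ramified parameter at $2$, which requires $2$ to be inert in $\Q(\sqrt{p^*})$. We use instead a tame parameter with monodromy, at a prime that we are free to choose.

\begin{thm}
Let $n\ge2$, let $p$ be an odd prime, and let $m\ge1$. Then $\Omega_{2n+1}(p^k)$ is a Galois group over $\Q$ for some multiple $k$ of $m$.
\end{thm}
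\begin{proof}
The case $p=3$ is contained in \cite{KLS2}, so we assume that $p\ge5$. We may also assume that $m$ is even. Put $N=2n+1$.

Choose a prime $r'>\max(n,p)$. Then choose a prime $\ell'\equiv-1\pmod{r'}$ whose class modulo $p$ is a non-square other than $-1$. Thus $\ell'$ is inert in $\Q(\sqrt{p^*})$. Inducing tame characters from the unramified quadratic extension of $\Q_{\ell'}$, we obtain pairwise non-isomorphic irreducible representations
$$\psi_i:W_{\Q_{\ell'}}\to\SL_2(\C),\qquad1\le i\le\lfloor n/2\rfloor,$$
on each of which inertia acts with order $r'$. In each of them a Frobenius element has eigenvalues $\pm\sqrt{-1}$. Put
$$\phi'=\bigoplus_i(\psi_i\boxtimes S_2)\oplus(1\boxtimes S_c),$$
where $c=1$ if $n$ is even, and $c=3$ if $n$ is odd. This is a discrete parameter for $\Sp_{2n}(\Q_{\ell'})$.

Let $I$ be the set of divisors of $2n$ which do not divide $n$, so that $X^n+1=\prod_{d\in I}\Phi_d$. By Zsigmondy's theorem we can choose distinct primes $r_d>\max(C,\ell')$, $d\in I$, modulo each of which the order of $p$ is divisible by $(2n)!\,m$. Let $R$ be their product, and let $\eta$ have order $d$ modulo $r_d$ for each $d$.

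Let $\ell\equiv\eta\pmod R$ be a prime which splits completely in each of the finitely many Galois extensions of $\Q$ of degree at most $2^nn!$ which are unramified at the finite primes not dividing $p\ell'$. Then $R\mid\ell^n+1$. As in section 3 of \cite{KLS2}, inducing a tame character of order $R$ gives an irreducible orthogonal representation $\phi_1$ of $W_{\Q_\ell}$ of dimension $2n$, whose determinant is the unramified quadratic character. Then $\phi=\phi_1\oplus\det\phi_1$ is a discrete parameter for $\Sp_{2n}(\Q_\ell)$.

Choose discrete series representations in the packets of $\phi$ and $\phi'$, and an infinitesimal character as in Theorem \ref{arthur}. We apply the limit multiplicity theorem (\cite{Clo}, \cite{Shi12}) with the level at $p$ tending to infinity. It gives a cuspidal representation of $\Sp_{2n}(\A)$ with these components at $\ell$ and $\ell'$, which is a discrete series with this infinitesimal character at infinity, and which is unramified outside $p\ell\ell'$. Theorem \ref{arthur} and Lemma \ref{orthogonal} give a representation $\rhobar:G_\Q\to\SO_N(\Fpbar)$, with image $\Gamma$ say.

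After conjugation, the image of inertia at $\ell$ is generated by $t=(\xi,\xi^\eta,\dots,\xi^{\eta^{n-1}})\in D$, which is generic by Lemma \ref{genericlemma}. The image $f$ of a Frobenius element at $\ell$ normalises $D$, permutes the weights $\pm e_i$ transitively, and acts by $-1$ on the line of weight zero.

Let $J$ be the Zariski closure of the group generated by $\Gamma$ and $D$. Then $J/J^\circ$ is a subquotient of the Weyl group, and the map $G_\Q\to J/J^\circ$ is unramified outside $p\ell'$. By the choice of $\ell$ we have $f\in J^\circ$. The torus $D$ and the long root subgroups act trivially on the line of weight zero, so $J^\circ$ must contain a short root subgroup. Conjugating by $f$, we see that it contains all of them. As $p$ is odd, their commutators give the long root subgroups, and $J=\SO_N$.

Theorem \ref{LP} now shows that up to conjugacy $\Omega_N(q)\subset\Gamma\subset\SO_N(q)$ for some $q=p^k$. The eigenvalue $\xi$ lies in $\F_{q^j}$ for some $j\le2n$. So $(2n)!\,m$ divides $kj$, and $m\mid k$.

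The images of inertia at $\ell$ and at $\ell'$ have odd order. So if the spinor norm of $\rhobar$ is nontrivial, then it is the character of $\Q(\sqrt{p^*})$, and is nontrivial on $\gamma=\rhobar(\Frob_{\ell'})$. But from the definition of $\phi'$ we have
$$\det(1+\gamma)=2\bigl((1+\ell')^2/\ell'\bigr)^{\lceil n/2\rceil}\in\F_p^\times.$$
By \cite{Zas} the spinor norm of $\gamma$ is the class of $\det\bigl((1+\gamma)/2\bigr)$. This is a square in $\F_q$, because $k$ is even. Hence $\Gamma=\Omega_N(q)$.
\end{proof}

\end{document}
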